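\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\lmd}{\lambda}
\newcommand{\sgm}{\sigma}
\newcommand{\veps}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{A direct proof of the Legendre invariance of the loop equation and the associated integrable hierarchies}
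\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Qu and Zhang proved that a Legendre-type transformation of a semisimple generalized Frobenius manifold preserves the higher genus free energies, and that it acts on the topological deformation of the Legendre-extended Principal Hierarchy as a linear reciprocal transformation. We give a short proof of this theorem. One commutation relation shows that the two loop equations coincide term by term, so no Virasoro operators or Virasoro symmetries are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Dubrovin attached to each Frobenius manifold an integrable hierarchy of hydrodynamic type, the Principal Hierarchy \cite{Du}. In the semisimple case Dubrovin and Zhang constructed its topological deformation from the solution of the \emph{loop equation}, an equation for a series of functions on the jet space \cite{DZ}. The construction was extended in \cite{GFM1,GFM2} to \emph{generalized Frobenius manifolds}, whose unity need not be flat.

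A Legendre-type transformation changes the metric of a Frobenius manifold and keeps its multiplication. Dubrovin defined it for flat vector fields \cite{Du}, and Strachan and Stedman for the larger class of Legendre fields \cite{SS}; see \cite{BFKPS} for a recent account. For flat fields and flat unity, the effect on the hierarchies is an exchange of the spatial variable with a time variable. This was studied by Xu and Zhang \cite{XZ} and, through bihamiltonian structures, by Liu, Wang and Zhang \cite{LWZ}. Yang identified the corresponding monodromy data and partition functions \cite{Ya}.

The general theorem is due to Liu, Qu and Zhang \cite{LQZ}. It concerns two generalized Frobenius manifolds related by an arbitrary invertible quasi-homogeneous Legendre field. Their Legendre-extended Principal Hierarchies differ by a linear reciprocal transformation. In the semisimple case the same is true of the topological deformations, and the free energies and tau functions agree. The proof in \cite{LQZ} normalizes the two-point functions of the extended hierarchy, encodes the resulting constants in matrices of size $n+4$, and builds extended Virasoro operators from them. It then shows that these operators define symmetries, and that the linearization of these symmetries leads back to the loop equation.

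Here we prove the same theorem (Theorems \ref{thm:genus0} and \ref{thm:main}) by comparing the two loop equations directly. The two manifolds have a common jet space, on which every Legendre field $X$ defines a flow $D_X$, and the two spatial derivatives are among these flows. The second order part of the loop equation is a sum of squares of such flows, so it is the same for both manifolds. The first order part is a vector field $K$ whose definition depends on the spatial variable in an involved way. We compute the commutator $[K,D_X]$ for all $X$ (Proposition \ref{prop:key}) and find that the answer does not refer to the spatial variable. Since these commutators and the action on functions on the manifold determine $K$, the theorem follows.

We use no result of \cite{LQZ}. The external input is the loop equation itself and the existence and uniqueness of its solution, which are needed to define the topological deformation. The statements of \cite{LQZ} about the extended Virasoro symmetries are bypassed, not reproved.

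Two of the underlying ideas are known. Regarding a Legendre transformation as a change of the primitive section of a fixed flat bundle is standard, see \cite{Du,Sa}. For the flows of the Principal Hierarchy, a commutation relation of the shape \eqref{key} is implicit in the derivation of the loop equation from the Virasoro symmetries \cite{DZ,GFM1}. What we add is its closed form for an arbitrary Legendre field, an elementary proof, and its use to characterize $K$.

Sect.\,2 puts the Legendre transformation in matrix form, and Sect.\,3 treats the dispersionless hierarchies. The commutation relation and the main theorem are proved in Sect.\,4. Sect.\,5 contains an example and Sect.\,6 some final comments.

\section{Legendre transformations in matrix form}

\subsection{Legendre fields and their columns}

All considerations are local, in the smooth or the holomorphic category. Let $M$ be an $n$-dimensional generalized Frobenius manifold of charge $d$. Thus $M$ carries a flat metric $\eta$ with Levi-Civita connection $\nabla$, and a commutative associative multiplication $c(X,Y)=X\cdot Y$ with unity $e$. The tensor $\eta(X\cdot Y,Z)$ and its covariant derivative are totally symmetric. There is also an Euler field $E$ with
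\[
\nabla\nabla E=0,\qquad \cL_Ec=c,\qquad \cL_E\eta=(2-d)\eta .
\]
The unity may or may not be flat. We fix flat coordinates $v=(v^1,\dots,v^n)^{\mathrm T}$ in which $\mu:=\frac{2-d}{2}-\nabla E$ equals $\diag(\mu_1,\dots,\mu_n)$; then $\mu\eta+\eta\mu=0$. Repeated upper and lower Greek indices are summed from $1$ to $n$.

We represent a vector field by the column of its components in the frame $\p_\al=\p/\p v^\al$, and put $\pair XY=X^{\mathrm T}\eta Y$. The symbols $\rd$, $\p_e$, $\p_E$ act on columns entrywise. Let $C$ be the matrix-valued 1-form whose value $C(Y)$ is the matrix of multiplication by $Y$, let $\cU=C(E)$, and let $a$ be the column of $e$. The matrices $C(Y)$ commute with each other and are self-adjoint for $\pair{\ }{\,}$, and
\begin{equation}\label{dC}
\rd C=0,\qquad \rd v=Ca .
\end{equation}

\begin{defn}[\cite{SS}]
A vector field $X$ is a \emph{Legendre field} if $Y\cdot\nabla_ZX=Z\cdot\nabla_YX$ for all $Y,Z$. Its column is then called a \emph{Legendre column}.
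\end{defn}

Since $\rd C=0$, this condition says that \emph{the 1-form $CX$ is closed}. In particular $a$ is a Legendre column. Putting $Y=e$ in the definition gives
\begin{equation}\label{dX}
\rd X=C\,\p_eX .
\end{equation}
If $X,Y$ are Legendre columns, then by \eqref{dX} the differential of the 1-form $\pair X{CY}$ takes on $Z_1,Z_2$ the value $\pair{Z_1\cdot\p_eX}{Z_2\cdot Y}-\pair{Z_2\cdot\p_eX}{Z_1\cdot Y}=0$. Hence there is a function $\Omega(X,Y)$, unique up to a constant, with
\begin{equation}\label{Omega}
\rd\Omega(X,Y)=\pair X{CY}.
\end{equation}

\subsection{The transformed manifold}

From now on $B$ is an invertible Legendre field with column $b$, which is quasi-homogeneous:
\[
[E,B]=\Bigl(\mu_B-\frac{2-d}2\Bigr)B,\qquad \mu_B=\text{const}.
\]
The Legendre transform $\hat M$ is the same manifold with the same $c,e,E$ and with the metric $\hat\eta(X,Y)=\eta(B\cdot X,B\cdot Y)$. The following facts are known \cite{SS,LQZ}; we prove them in the form that we need.

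\begin{prop}\label{prop:matrix}
$\hat M$ is a generalized Frobenius manifold of charge $\hat d=-2\mu_B$, with flat coordinates defined by
\begin{equation}\label{vhat}
\rd\hat v=Cb .
\end{equation}
In the frame $\hat\p_\al=\p/\p\hat v^\al$ the matrices $\eta,C,\cU,\mu$ of $\hat M$ equal those of $M$. The unity has the column $b$, and $\hat B:=B^{-1}$ has the column $a$. Moreover $\hat B$ is a quasi-homogeneous Legendre field of $\hat M$ with $\hat\mu_{\hat B}=-\frac d2$.
\end{prop}

\begin{proof}
The form $Cb$ is closed, so $\hat v$ exists. Its Jacobian matrix is the invertible matrix $C(B)$, so $\hat\p_\al=B^{-1}\cdot\p_\al$. Therefore the column of $B^{-1}\cdot X$ in the new frame is the column of $X$ in the old one. This gives the columns of $e$ and $\hat B$, and shows that the matrices $\eta$, $C$, $\cU$ are unchanged. So $\hat\eta$ is flat and invariant, $\rd C=0$ gives the symmetry of the covariant derivative of $\hat\eta(X\cdot Y,Z)$, and $\hat B$ is a Legendre field because $Ca$ is closed.

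Applying $\cL_E$ to $B\cdot(B^{-1}\cdot X)=X$ we find
\[
[E,B^{-1}\cdot X]=B^{-1}\cdot\bigl([E,X]-(\mu_B+\tfrac d2)X\bigr).
\]
For $X=\p_\al$ this reads $[E,\hat\p_\al]=(\mu_\al-\frac{2-\hat d}2)\hat\p_\al$. Hence $E$ is affine in $\hat v$, $\hat\mu=\mu$, and $\cL_E\hat\eta=(2-\hat d)\hat\eta$ because $\mu\eta+\eta\mu=0$. For $X=e$, using $[E,e]=-e$, it gives $\hat\mu_{\hat B}=-\frac d2$.
\end{proof}

Columns on $\hat M$ will always refer to the frame $\hat\p_\al$. With this convention $M$ and $\hat M$ have the same Legendre columns and the same functions $\Omega(X,Y)$, and the transformation just exchanges $a$ and $b$.

\section{The dispersionless hierarchies}

\subsection{Legendre flows on the common jet space}

The jet space $J^\infty(M)$ has coordinates $v^{(s)}=(v^{\al,s})$, $s\ge0$, and the total derivative $\p_x$, with $v^{(s)}=\p_x^sv$. We will often use the following evident fact:
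\begin{equation}\label{zero}
\text{a vector field $Z$ on $J^\infty(M)$ with $[Z,\p_x]=0$ and $Zv=0$ is zero.}
\end{equation}
For columns $X,Y$ let $X\circ Y=Y\circ X$ be the column of $X\cdot Y\cdot v_x$. The \emph{Legendre flow} of a Legendre column $X$ is the vector field $D_X$ defined by
\[
[D_X,\p_x]=0,\qquad D_Xv=X\cdot v_x=X\circ a .
\]
Thus $D_a=\p_x$. On functions on $M$ the flow $D_X$ is the derivative along $X\cdot v_x$. So for columns $y,Y$ of functions on $M$,
\begin{equation}\label{rule}
\rd y=CY\quad\Longrightarrow\quad D_Xy=X\circ Y .
\end{equation}

\begin{lem}\label{lem:flows}
\begin{enumerate}
\item Any two Legendre flows commute.
\item The functions $\hat v^{(s)}:=D_b^s\hat v$, $s\ge0$, are coordinates on $J^\infty(M)$. They identify $J^\infty(M)$ with $J^\infty(\hat M)$ in such a way that $\p_{\hat x}=D_b$.
\item Under this identification, the flows $D_X$ of $M$ and $\hat D_X$ of $\hat M$ coincide for every Legendre column $X$.
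\end{enumerate}
\end{lem}

\begin{proof}
1. Choose $y$ with $\rd y=CY$. By \eqref{rule}, $D_Yv=\p_xy$ and $D_XD_Yv=\p_x(X\circ Y)$. This is symmetric in $X,Y$, so $[D_X,D_Y]=0$ by \eqref{zero}.

2. We have $\hat v^{(1)}=b\circ b=C(B)^2v_x$. By induction, for $s\ge1$ the difference $\hat v^{(s)}-C(B)^{s+1}v^{(s)}$ depends only on $v,\dots,v^{(s-1)}$. So the change of coordinates is triangular and invertible.

3. As a tangent vector, $\hat v_{\hat x}=B\cdot v_x$. Hence $\hat D_X$ acts on functions on $M$ as the derivative along $(B^{-1}\cdot X)\cdot(B\cdot v_x)=X\cdot v_x$, as does $D_X$. Both flows commute with $\p_{\hat x}=D_b$, so they are equal by \eqref{zero} for $\hat M$.
\end{proof}

\subsection{The linear reciprocal transformation and the tau-covers}

We recall the definitions of \cite{LQZ}, written in terms of columns. Put $\mu_0=-\frac d2$ and
\[
\cI_B=\bigl(\{1,\dots,n\}\times\bbZ_{\ge0}\bigr)\cup\bigl(\{0,B\}\times\bbZ\bigr).
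\]
A \emph{Legendre-extended calibration} of $(M,B)$ is a family of columns $\xi_{i,p}$, $(i,p)\in\cI_B$, such that $\xi_{\al,0}$ is the $\al$-th standard basis column and
\begin{align}
&\xi_{0,0}=a,\qquad \xi_{B,0}=b,\qquad \rd\xi_{i,p+1}=C\xi_{i,p},\label{cal1}\\
&\sum_{p,q\ge0}\pair{\xi_{\al,p}}{\xi_{\beta,q}}(-z)^pz^q=\eta_{\al\beta},\label{cal2}\\
&\p_E\xi_{i,p}=(p+\mu_i-\mu)\xi_{i,p}+\sum_{s=1}^p(R_s)^\al_i\,\xi_{\al,p-s}.\label{cal3}
\end{align}
Here the constants $(R_s)^\al_i$ vanish unless $\mu_\al-\mu_i=s$, and the matrices $R_s=((R_s)^\al_\beta)$ satisfy $R_s^{\mathrm T}\eta=(-1)^{s+1}\eta R_s$. By \eqref{cal1} all $\xi_I$ are Legendre columns. The \emph{Legendre-extended Principal Hierarchy} consists of the commuting flows
\begin{equation}\label{PH}
\frac{\p v}{\p t^I}=D_Iv,\qquad D_I:=D_{\xi_I},\quad I\in\cI_B,\qquad t^{0,0}=x .
\end{equation}

By a \emph{tau structure} we mean a choice of functions $\Omega_{IJ}=\Omega_{JI}=\Omega(\xi_I,\xi_J)$ with $\Omega_{0,0;\al,0}=\eta_{\al\beta}v^\beta$. The other integration constants are arbitrary; in particular they may be those of \cite{LQZ}. The \emph{tau-cover} is the system \eqref{PH} together with
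\[
\frac{\p f}{\p t^I}=f_I,\qquad \frac{\p f_I}{\p t^J}=\Omega_{IJ}.
\]
Since $\rd\Omega_{B,0;\al,0}=\eta_{\al\beta}\rd\hat v^\beta$, we may fix the additive constants in $\hat v$ by $\Omega_{B,0;\al,0}=\eta_{\al\beta}\hat v^\beta$. Finally, define $\iota\colon\cI_{\hat B}\to\cI_B$ by
\[
\iota(\al,p)=(\al,p),\qquad \iota(0,q)=(B,q),\qquad \iota(\hat B,q)=(0,q).
\]

\begin{thm}[\cite{LQZ}]\label{thm:genus0}
The columns $\hat\xi_I=\xi_{\iota(I)}$, that is, the vector fields $B^{-1}\cdot\xi_{\iota(I)}$, form a Legendre-extended calibration of $(\hat M,\hat B)$, and $\hat\Omega_{IJ}=\Omega_{\iota(I)\iota(J)}$ is a tau structure for it. The linear reciprocal transformation
\begin{equation}\label{recip}
\hat t^{\al,p}=t^{\al,p},\qquad \hat t^{0,q}=t^{B,q},\qquad \hat t^{\hat B,q}=t^{0,q}
\end{equation}
identifies the two Legendre-extended Principal Hierarchies. Together with $\hat f=f$ and $\hat f_I=f_{\iota(I)}$, it identifies their tau-covers.
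\end{thm}

\begin{proof}
By Proposition \ref{prop:matrix}, passing to $\hat M$ exchanges $(a,\mu_0)$ with $(b,\mu_B)$ and changes nothing else in \eqref{cal1}--\eqref{cal3} and \eqref{Omega}. This proves the first statement, with the constants $(R_s)^\al_i$ relabelled by $\iota$. Lemma \ref{lem:flows} gives $\hat D_I=D_{\iota(I)}$, which proves the rest.
\end{proof}

The normalization used in \cite{LQZ} yields formulas for $\p_e\Omega_{IJ}$ and $\p_E\Omega_{IJ}$. As $e$ and $E$ are common to $M$ and $\hat M$, these formulas pass to $\hat\Omega_{IJ}$ by the same relabelling.

\section{The topological deformations}

\subsection{The loop equation}

Put $\cR=(\cU-\lmd)^{-1}$. This is the matrix of multiplication by $(E-\lmd e)^{-1}$, so it commutes with $C$. A \emph{basis of periods} of $M$ consists of functions $p_\sgm(v;\lmd)$, $\sgm=1,\dots,n$, whose gradients $\phi_\sgm$ form a fundamental system of solutions of the Gauss--Manin equations
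\begin{equation}\label{GM}
\psi_\sgm:=\p_\lmd\phi_\sgm=\cR\bigl(\mu+\tfrac12\bigr)\phi_\sgm,\qquad \rd\phi_\sgm=-C\psi_\sgm .
\end{equation}
The \emph{Gram matrix} $(G^{\sgm\rho})$ is the inverse of the constant symmetric matrix $\pair{\phi_\sgm}{(\cU-\lmd)\phi_\rho}$; see \cite[Sect.\,2.3]{GFM2}. We write $\phi^\sgm=G^{\sgm\rho}\phi_\rho$ and $\psi^\sgm=G^{\sgm\rho}\psi_\rho$. For every column $Y$,
\begin{equation}\label{complete}
\cR Y=\pair{\phi_\sgm}{Y}\,\phi^\sgm ,
\end{equation}
as one sees by taking $Y=(\cU-\lmd)\phi_\rho$.

The loop equation of $M$ \cite[Theorem 10.5]{GFM1}, which is the one used in \cite{LQZ}, reads
\begin{align}
K\Delta\cF={}&\frac{\veps^2}2\sum_{k,\ell\ge0}\Bigl(\frac{\p\Delta\cF}{\p v^{\al,k}}\frac{\p\Delta\cF}{\p v^{\beta,\ell}}+\frac{\p^2\Delta\cF}{\p v^{\al,k}\p v^{\beta,\ell}}\Bigr)(\p_x^{k+1}\phi_\sgm)^\al(\p_x^{\ell+1}\phi^\sgm)^\beta\notag\\
&+\frac{\veps^2}2\sum_{k\ge0}\frac{\p\Delta\cF}{\p v^{\al,k}}\,\p_x^{k+1}(\psi_\sgm\circ\psi^\sgm)^\al+S .\label{loop}
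\end{align}
It must hold identically in $\lmd$, and it does not depend on the basis of periods. Here $K$ is the vector field on $J^\infty(M)$ given by
\begin{equation}\label{K}
Kv^{(s)}=(s+1)\,\p_x^s(\cR a)+\sum_{k=1}^sk\binom{s+1}{k+1}(\p_x^k\p_\lmd p_\sgm)\,\p_x^{s-k}\phi^\sgm ,
\end{equation}
and the free term is
\[
S=\frac12G^{\sgm\rho}\,\p_\lmd p_\sgm*\p_\lmd p_\rho-\frac1{4\lmd^2}\tr\Bigl(\frac14-\mu^2\Bigr).
\]
The star product \cite{DZ,GFM1} of two functions is a function whose gradient is the product of their gradients. All that we need about $S$ is the resulting formula
\begin{equation}\label{dS}
\rd S=\tfrac12\pair{\psi_\sgm}{C\psi^\sgm}.
\end{equation}

\begin{thm}[{\cite[Sect.\,3]{GFM2}}; \cite{DZ} for flat unity]\label{thm:eu}
If $M$ is semisimple, then \eqref{loop} has a solution
\[
\Delta\cF=\sum_{g\ge1}\veps^{2g-2}\cF_g\bigl(v,v_x,\dots,v^{(3g-2)}\bigr),
\]
and the functions $\cF_g$ are unique up to additive constants.
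\end{thm}

The $\cF_g$ are the \emph{free energies} of $M$. The \emph{topological deformation} of \eqref{PH} is this hierarchy rewritten in the unknowns
\begin{equation}\label{w}
w^\al=v^\al+\veps^2\eta^{\al\beta}\p_xD_{\beta,0}\Delta\cF,
\end{equation}
and its \emph{tau function} is $\tau=\exp(\veps^{-2}f+\Delta\cF)$.

By \eqref{GM} the form $C\psi_\sgm$ is exact, so $\psi_\sgm$ is a Legendre column. Put $D_\sgm=D_{\psi_\sgm}$ and $D^\sgm=G^{\sgm\rho}D_\rho$. Then \eqref{rule} gives
\begin{equation}\label{Dsigma}
D_\sgm v^{(k)}=-\p_x^{k+1}\phi_\sgm,\qquad D^\sgm D_\sgm v^{(k)}=\p_x^{k+1}(\psi_\sgm\circ\psi^\sgm).
\end{equation}
By the chain rule, the loop equation \eqref{loop} is therefore
\begin{equation}\label{loop2}
K\Delta\cF=\frac{\veps^2}2\bigl(D^\sgm D_\sgm\Delta\cF+D^\sgm\Delta\cF\;D_\sgm\Delta\cF\bigr)+S .
\end{equation}

\subsection{A commutation relation}

Semisimplicity is not assumed in this subsection. For a Legendre column $X$ put
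\begin{equation}\label{hTW}
h^X_\sgm=\Omega(\psi_\sgm,X),\qquad T_X=\cR\,\p_eX-\pair{\phi_\sgm}X\psi^\sgm,\qquad W_X=T_X-h^X_\sgm\psi^\sgm ,
\end{equation}
with any choice of the constants in $h^X_\sgm$.

\begin{prop}\label{prop:key}
$W_X$ is a Legendre column, and
\begin{equation}\label{key}
[K,D_X]=D_{W_X}+h^X_\sgm D^\sgm .
\end{equation}
\end{prop}

\begin{proof}
Differentiate $\cR X=\pair{\phi_\sgm}X\phi^\sgm$, using \eqref{dX}, \eqref{GM} and \eqref{complete}. The result is
\begin{equation}\label{dRX}
\rd(\cR X)=CT_X-\pair{\psi_\sgm}{CX}\phi^\sgm .
\end{equation}
Since $\rd h_\sgm^X=\pair{\psi_\sgm}{CX}$, it follows that
\begin{equation}\label{dN}
\rd(\cR X+h^X_\sgm\phi^\sgm)=CW_X .
\end{equation}
So $W_X$ is a Legendre column.

We first prove \eqref{key} for $X=a$. Note that $\p_x\p_\lmd p_\sgm=\pair{\psi_\sgm}{v_x}=\p_xh^a_\sgm$. From \eqref{K} and Pascal's rule, in the form
\[
k\binom{s+2}{k+1}-k\binom{s+1}{k+1}-(k-1)\binom{s+1}k=\binom{s+1}k,
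\]
we obtain
\begin{align*}
[K,\p_x]v^{(s)}=Kv^{(s+1)}-\p_xKv^{(s)}
&=\p_x^{s+1}(\cR a)+\sum_{k=1}^{s+1}\binom{s+1}k(\p_x^kh^a_\sgm)\,\p_x^{s+1-k}\phi^\sgm\\
&=\p_x^{s+1}(\cR a+h^a_\sgm\phi^\sgm)-h^a_\sgm\,\p_x^{s+1}\phi^\sgm .
\end{align*}
By \eqref{dN}, \eqref{rule} and \eqref{Dsigma} this is $(D_{W_a}+h^a_\sgm D^\sgm)v^{(s)}$, as required.

For general $X$, let $Z=[K,D_X]-D_{W_X}-h^X_\sgm D^\sgm$. We check the two conditions of \eqref{zero}. Legendre flows commute, so $[[K,D_X],\p_x]=[[K,\p_x],D_X]$ by the Jacobi identity. The case $X=a$ then gives
\[
[Z,\p_x]=(\p_xh^X_\sgm-D_Xh^a_\sgm)D^\sgm=0,
\]
because both terms in the parentheses equal $\pair{\psi_\sgm}{a\circ X}$.

To compute $Zv$, choose $y$ with $\rd y=CX$, so that $D_Xv=\p_xy$. On functions on $M$ the field $K$ acts as $(E-\lmd e)^{-1}$, hence $Ky=\cR X$ and $Kv=\cR a$. The case $X=a$ and \eqref{rule} give $[K,\p_x]y=(W_a+h^a_\sgm\psi^\sgm)\circ X=T_a\circ X$. Therefore
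\[
[K,D_X]v=\p_x(\cR X)+T_a\circ X-D_X(\cR a).
\]
By \eqref{dRX},
\[
\p_x(\cR X)=a\circ T_X-\pair{\psi_\sgm}{a\circ X}\phi^\sgm,\qquad
D_X(\cR a)=X\circ T_a-\pair{\psi_\sgm}{X\circ a}\phi^\sgm .
\]
So $[K,D_X]v=a\circ T_X=(D_{W_X}+h^X_\sgm D^\sgm)v$. Thus $Zv=0$, and $Z=0$ by \eqref{zero}.
\end{proof}

\subsection{Comparison of the deformed hierarchies}

The system \eqref{GM} involves only $C,\cU,\mu$, so it is the same for $M$ and $\hat M$. Its solutions $\phi_\sgm$ are Legendre columns, since $\rd(C\phi_\sgm)=C\wedge C\psi_\sgm=0$. The functions $\hat p_\sgm=\Omega(\phi_\sgm,b)$ satisfy $\rd\hat p_\sgm=\pair{\phi_\sgm}{\rd\hat v}$. They are therefore a basis of periods of $\hat M$ with the same columns $\phi_\sgm$ and the same Gram matrix. We use this basis to write the loop equation of $\hat M$ in the form \eqref{loop2}.

\begin{prop}\label{prop:inv}
On the common jet space, $\hat K=K$, $\hat D_\sgm=D_\sgm$ and $\rd\hat S=\rd S$.
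\end{prop}

\begin{proof}
The last two equalities follow from Lemma \ref{lem:flows} and \eqref{dS}. The quantities \eqref{hTW} are built from $\eta,C,\cU,\phi_\sgm,G$ and the derivation $\p_e$, all of which are common to $M$ and $\hat M$. Apply Proposition \ref{prop:key} to both manifolds with the same column $X=a$, which represents $e$ on $M$ and $\hat B$ on $\hat M$. By Lemma \ref{lem:flows},
\[
[K,\p_x]=D_{W_a}+h^a_\sgm D^\sgm=[\hat K,\p_x].
\]
Both $K$ and $\hat K$ act on functions on $M$ as $(E-\lmd e)^{-1}$. Hence $K-\hat K=0$ by \eqref{zero}.
\end{proof}

If $M$ is semisimple then so is $\hat M$, because the multiplication is the same. We can now prove the main theorem of \cite{LQZ}.

\begin{thm}[\cite{LQZ}]\label{thm:main}
Let $M$ be a semisimple generalized Frobenius manifold, $B$ an invertible quasi-homogeneous Legendre field, and $\hat M$ the Legendre transform. Then for all $g\ge1$
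\begin{equation}\label{Fg}
\cF_g\bigl(v,v_x,\dots,v^{(3g-2)}\bigr)=\hat\cF_g\bigl(\hat v,\hat v_{\hat x},\dots,\hat v^{(3g-2)}\bigr)+\mathrm{const},
\end{equation}
where $\p_{\hat x}=\p/\p t^{B,0}$. The topological deformations of the Legendre-extended Principal Hierarchies of $(M,B)$ and $(\hat M,\hat B)$ have a common tau function, and the linear reciprocal transformation \eqref{recip} takes one to the other.
\end{thm}

\begin{proof}
By Proposition \ref{prop:inv} the two loop equations can differ only by the term $\kappa=S-\hat S$, which depends on $\lmd$ alone. Their coefficients of $\veps^0$ give
\[
\kappa(\lmd)=K(\cF_1-\hat\cF_1).
\]
By \eqref{GM}, each $x$-derivative of $\phi_\sgm$ or $\psi_\sgm$ is obtained from $\phi_\sgm$ by applying a matrix that is polynomial in the entries of $\cR$, with coefficients independent of $\lmd$ and $\sgm$. The sum over $\sgm$ in \eqref{K} produces one more factor $\cR$, by \eqref{complete}. So at every point of the jet space $K(\cF_1-\hat\cF_1)$ is rational in $\lmd$, vanishes at $\lmd=\infty$, and has poles only at the eigenvalues of $\cU$. Near a generic point these eigenvalues are the canonical coordinates, so none of them is constant. Hence $\kappa$ has no poles, and $\kappa=0$. The two loop equations are thus identical, and \eqref{Fg} follows from the uniqueness in Theorem \ref{thm:eu}.

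Choose the additive constants so that $\Delta\hat\cF=\Delta\cF$. Theorem \ref{thm:genus0} gives $\hat f=f$ under \eqref{recip}, so $\hat\tau=\tau$. The unknowns \eqref{w} of the two deformed hierarchies are then
\[
w^\al=\veps^2\eta^{\al\beta}\frac{\p^2\log\tau}{\p t^{0,0}\p t^{\beta,0}},\qquad
\hat w^\al=\veps^2\eta^{\al\beta}\frac{\p^2\log\tau}{\p t^{B,0}\p t^{\beta,0}} .
\]
Since $\hat D_I=D_{\iota(I)}$, the two deformed hierarchies are one family of commuting vector fields, written in the formal coordinates $(\p_x^sw)_{s\ge0}$ and $(\p_{\hat x}^s\hat w)_{s\ge0}$ respectively, with the times matched by \eqref{recip}. This is the assertion.
\end{proof}

\section{Example: the one-dimensional case}

We illustrate Proposition \ref{prop:inv} on the pair that corresponds to the KdV and the $q$-deformed KdV hierarchies \cite{GFM2,LQZ}. Let $M$ have the potential $v^3/6$, so that
\[
C=\rd v,\qquad a=1,\qquad \cU=v,\qquad \mu=0,\qquad \phi=(v-\lmd)^{-1/2},\qquad G=1 .
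\]
Take $b=\frac12v^{-1/2}$. Then $\hat v=v^{1/2}$ and $\hat v_{\hat x}=v_x/(4v)$. Formula \eqref{K} for $M$ and for $\hat M$ gives
\begin{align*}
Kv&=\phi^2,& Kv_x&=-\frac32\phi^4v_x,\\
\hat K\hat v&=\frac{\phi^2}{2\hat v},& \hat K\hat v_{\hat x}&=-\Bigl(\frac{\phi^2}{\hat v^2}+\frac32\phi^4\Bigr)\hat v_{\hat x}.
\end{align*}
The second line follows from the first by the change of variables, in agreement with $\hat K=K$. The free term is $S=-\phi^4/16$, and the equation $K\cF_1=S$ is solved by
\[
\cF_1=\frac1{24}\log v_x=\frac1{24}\log\hat v_{\hat x}+\frac1{12}\log\hat v+\mathrm{const}.
\]
These are the known genus one free energies of $M$ and $\hat M$.

\section{Conclusion}

The vector field $K$ is determined by its restriction $(E-\lmd e)^{-1}$ to functions on $M$ and by the relations \eqref{key}, in which no Legendre column is distinguished. So the loop equation \eqref{loop2} depends only on the family of Legendre flows and on the Gauss--Manin system. Choosing an invertible Legendre field amounts to choosing which of these flows is called the spatial derivative. Semisimplicity entered only in the proof of Theorem \ref{thm:main}, through the solvability of the loop equation, the uniqueness of its solution and the comparison of the constants in the free terms.

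\end{document}
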